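\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gbf}{\mathbf{\Gamma}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eqlaw}{=_{\mathcal{L}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Exchangeable Feller processes on graphs]{A short proof of the L\'evy--It\^o representation for exchangeable Feller processes on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crane showed that an exchangeable Feller process on countable graphs is driven by random rewiring maps, and that its jumps decompose into global, single-vertex and single-edge updates.
We give a short, self-contained proof that does not use the Aldous--Hoover theorem.
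The rewiring map is read off from the conditional law of one edge given all the others.
The decomposition follows because a rewiring of density zero cannot affect two disjoint edges.
We also correct the original statement, in which the vertex updates were required to have finite rate, and determine which parameters are fixed by the law of the process.
\end{abstract}

\maketitle

\section{Introduction}

We encode a \emph{graph} on $\N=\{1,2,\ldots\}$ by bits $G=(G^e)$, one for each unordered pair $e=ij$ of distinct vertices.
The set $\mathcal G_{\N}$ of these graphs is compact in the product topology.
A graph can be \emph{relabeled} by a permutation $\sigma$, which gives $G^\sigma=(G^{\sigma(e)})$, and \emph{restricted} to a set $U$ of vertices, which gives $G|_U\in\mathcal G_U$.
We put $[n]=\{1,\ldots,n\}$.

\subsection{Graph-valued Markov processes}

A transition kernel $P$ on $\mathcal G_\N$ is
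\begin{itemize}
\item \emph{exchangeable} if $\Gamma'\sim P(G,\cdot)$ implies $\Gamma'^\sigma\sim P(G^\sigma,\cdot)$ for every permutation $\sigma$;
\item \emph{consistent} if, for $\Gamma'\sim P(G,\cdot)$ and finite $U$, the law of $\Gamma'|_U$ depends only on $G|_U$.
\end{itemize}
An \emph{exchangeable Feller process} $\Gbf$ is a time-homogeneous Markov process on $\mathcal G_\N$ whose kernels $P_t(G,\cdot)$ are exchangeable and weakly continuous in $G$.
In continuous time we also require $P_t(G,\cdot)\to\delta_G$ weakly as $t\downarrow0$.

Crane \cite{Crane} constructs every such process from random maps that act on each edge separately.
His main theorem, the L\'evy--It\^o representation \cite[Theorem 3.4]{Crane}, splits the intensity of these maps into global, vertex and edge parts.
His route to it passes through the Aldous--Hoover theorem, the theorem on equivalence of Aldous--Hoover representations \cite[Theorem 7.28]{Kallenberg}, a convolution semigroup of random maps, and a case analysis of the sets of affected vertices and edges.
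We replace these by three short steps.
\begin{enumerate}
\item Run one transition from a graph of fair coin flips. The conditional law of the old and new status of an edge, given those of all other edges, is half a stochastic matrix. These matrices define the random map.
\item In continuous time, do this for each $t$ separately, divide the law of the map by $t$, and take any subsequential limit as $t\downarrow0$.
\item Under the limit measure, a map that affects two disjoint edges affects a positive fraction of all edges. A map that affects two edges at a vertex affects a positive fraction of the edges there. This leaves just three kinds of map.
\end{enumerate}
We use only textbook probability, chiefly reverse martingale convergence.
The statement of \cite[Theorem 3.4]{Crane} is not literally correct.
We prove a corrected statement under the same hypotheses; Remark \ref{rmk:original} gives counterexamples to the original and recovers it in every case where it holds.

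The closest later work is more general.
Crane and Towsner \cite{CT1} and Ackerman \cite{Ackerman} extend the one-step representation to other relational structures, by way of Aldous--Hoover theory.
L\'evy--It\^o decompositions on other state spaces appear in \cite{CT2,CraneLevy}.
The three kinds of jump and the projection to graph limits are treated without the Feller assumption in \cite{CraneDynamic,CK}.
Borrowed ideas are credited where they are used.

\subsection{Outline}

Section \ref{sec:def} contains the definitions and Section \ref{sec:summary} the theorems.
After two preliminary lemmas in Section \ref{sec:prelim}, we treat discrete time in Section \ref{sec:discrete} and continuous time in Section \ref{sec:continuous}.
Section \ref{sec:projection}, which the representation does not need, derives the two remaining main theorems of \cite{Crane}, on graph limits.
Section \ref{sec:conclusion} has some closing comments.

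\section{Definitions and assumptions}\label{sec:def}

\subsection{Arrays}

We handle sequences and graphs together.
Fix $d\in\{1,2\}$ and a finite alphabet.
An \emph{array} $X=(X^e)$ on $U\subseteq\N$ assigns a letter to each $d$-element subset $e$ of $U$.
For an injection $\phi$ with values in $U$, put $X^\phi=(X^{\phi(e)})$.
An array on an infinite set is viewed as an array on $\N$ by listing the set in increasing order.

A measure on arrays on $\N$ is \emph{exchangeable} if it is invariant under finitely supported permutations.
A finite exchangeable measure is invariant under every injection $\N\to\N$, as one checks on cylinder sets.
A probability measure is \emph{dissociated} if the restrictions to any two disjoint sets are independent.

\subsection{Limits}\label{sec:limits}

For an array $V$ on $[m]$ and $n\geq m$, let $\delta_n(V,X)$ be the fraction of injections $\phi:[m]\to[n]$ with $X^\phi=V$.
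The \emph{limit} of $X$ is the vector $|X|=(\lim_n\delta_n(V,X))_V$, if all its coordinates exist.
The \emph{limit space} is the closure of the set of these vectors in the product topology.

By Kolmogorov's extension theorem, each point $\upsilon$ of the limit space defines an exchangeable law $\Omega_\upsilon$ with $\Omega_\upsilon(X|_{[m]}=V)=\upsilon(V)$.
This law is dissociated, because two independent uniform injections $[m]\to[n]$ have disjoint ranges with probability tending to one.
So for $d=1$ it is an i.i.d.\ law, and we identify $\upsilon$ with the law of one letter.
For a measure $\Upsilon$ on the limit space, put $\Omega_\Upsilon=\int\Omega_\upsilon\,\Upsilon(d\upsilon)$.
In the case of graphs we follow \cite{Crane} and write $\mathcal D^*$ for the limit space and $\gamma_D$ for the law defined by $D\in\mathcal D^*$.

\subsection{Rewiring maps}

A \emph{rewiring map} is an array $W$ with $d=2$ and entries $W^e=(W^e_0,W^e_1)\in\{0,1\}^2$.
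It acts on graphs by
\[W(G)^e=W^e_{G^e}.\]
The letter $\iota=(0,1)$ leaves the status of a pair alone, $(k,k)$ sets it to $k$, and $(1,0)$ flips it.
We write $\mathcal W_\N$ for the set of rewiring maps on $\N$ and $\mathcal V^*$ for its limit space.
The identity map $\Id$ has all entries $\iota$, and $\mathbf I=|\Id|$.
For $\upsilon\in\mathcal V^*$ and $F,F'\in\mathcal G_{[n]}$, $n\in\N$, put
\[P_\upsilon(F,F')=\Omega_\upsilon\bigl(W|_{[n]}(F)=F'\bigr).\]

\subsection{Notation}

For a $\{0,1\}^2$-valued array $X$ with $d=1$ or $2$, call $e$ \emph{active} if $X^e\neq\iota$.
Let $\rho_n(X)$ be the fraction of the $d$-element subsets of $[n]$ that are active, and let
\[\rho(X)=\liminf_{n\to\infty}\rho_n(X).\]
This is unchanged when finitely many vertices are permuted or deleted.
For a limit $\upsilon$ put $\rho(\upsilon)=\Omega_\upsilon(e\text{ is active})$, so that $\rho(X)=\rho(|X|)$ whenever $|X|$ exists.
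On $\mathcal V^*$ the function $\rho(\upsilon)$ vanishes only at $\mathbf I$; it is denoted by $1-\upsilon_*^{(2)}$ in \cite{Crane}.
Between processes, $\eqlaw$ means equality in law from every initial graph.

\section{Summary of main theorems}\label{sec:summary}

\subsection{Discrete time}

For a probability measure $\omega$ on $\mathcal W_\N$, let $\Gbf^*_\omega$ be the chain $\Gamma_m=W_m(\Gamma_{m-1})$, where $W_1,W_2,\ldots$ are i.i.d.\ with law $\omega$.

\begin{thm}[{\cite[Theorem 3.1]{Crane}}]\label{thm:discrete}
Every discrete-time exchangeable Feller chain $\Gbf$ satisfies $\Gbf\eqlaw\Gbf^*_\omega$, where $\omega=\Omega_\Upsilon$ for some probability measure $\Upsilon$ on $\mathcal V^*$.
\end{thm}

\subsection{Continuous time}

A \emph{jump measure} is an exchangeable measure $\omega$ on $\mathcal W_\N$ such that
\begin{equation}\label{eq:regular}
\omega(\{\Id\})=0\quad\text{and}\quad\omega(W^{12}\neq\iota)<\infty.
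\end{equation}
A union bound gives $\omega(W|_{[n]}\neq\Id|_{[n]})<\infty$ for all $n$.
Hence $\omega$ is determined by its values on the cylinder sets that omit $\Id$, and is invariant under all permutations.

Let $\Gbf^*_\omega$ be the process that applies $W_t$ at time $t$, for each atom $(t,W_t)$ of a Poisson point process with intensity $dt\otimes\omega$.
Only finitely many atoms affect $[n]$ in a bounded time interval.
So the process is well defined, and its restriction to $[n]$ is a Markov chain with rates
\begin{equation}\label{eq:rates}
Q_n(F,F')=\omega\bigl(W|_{[n]}(F)=F'\bigr),\qquad F\neq F'.
\end{equation}

\begin{thm}[{\cite[Theorem 3.3]{Crane}}]\label{thm:Poisson}
Every continuous-time exchangeable Feller process $\Gbf$ satisfies $\Gbf\eqlaw\Gbf^*_\omega$ for some jump measure $\omega$.
\end{thm}

\subsubsection{L\'evy--It\^o representation}

There are three building blocks.
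\begin{itemize}
\item[(I)] \emph{Edge updates.}
Let $\epsilon_0$, $\epsilon_1$ and $\epsilon_{\mathrm f}$ be the counting measures on the maps that have exactly one active pair, carrying the letter $(0,0)$, $(1,1)$ and $(1,0)$ respectively.
\item[(II)] \emph{Vertex updates.}
For a law $p$ on $\{0,1\}^2$, let $\Omega_p^{(i)}$ be the law of the map whose entries $W^{ij}$, $j\neq i$, are i.i.d.\ from $p$ and whose other entries are $\iota$.
Let $S(p)$ be the $2\times2$ stochastic matrix whose rows are the marginals of $p$, that is, $S(p)_{kl}=p\{(a_0,a_1):a_k=l\}$.
For a stochastic matrix $S$, let $\Omega^{(i)}_S=\Omega^{(i)}_p$ with $p$ the product of the rows of $S$.
For a measure $\Sigma$ on such matrices, put $\Omega_\Sigma=\sum_i\int\Omega_S^{(i)}\,\Sigma(dS)$.
\item[(III)] \emph{Global updates.}
These are drawn from $\Omega_\upsilon$ with $\upsilon\in\mathcal V^*\setminus\{\mathbf I\}$.
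\end{itemize}
The mixing measures will satisfy the following conditions, where $I$ is the identity matrix:
\begin{align}
\Upsilon(\{\mathbf I\})&=0, & \int\rho(\upsilon)\,\Upsilon(d\upsilon)&<\infty,\label{eq:Upsilon}\\
\Lambda(\{\delta_\iota\})&=0, & \int(1-p(\iota))\,\Lambda(dp)&<\infty,\label{eq:Lambda}\\
\Sigma(\{I\})&=0, & \int(S_{01}+S_{10})\,\Sigma(dS)&<\infty.\label{eq:Sigma}
\end{align}

\begin{thm}[L\'evy--It\^o representation]\label{thm:LI}
Let $\omega$ be a jump measure.
\begin{itemize}
\item[(a)] There are unique measures $\Upsilon$ and $\Lambda$ satisfying \eqref{eq:Upsilon} and \eqref{eq:Lambda}, and unique constants $c_0,c_1,c_{\mathrm f}\geq0$, such that
\begin{equation}\label{eq:exact}
\omega=\Omega_\Upsilon+\sum_{i\geq1}\int\Omega_p^{(i)}\,\Lambda(dp)+c_0\epsilon_0+c_1\epsilon_1+c_{\mathrm f}\epsilon_{\mathrm f}.
\end{equation}
\item[(b)] Let $\Sigma$ be the image of $\Lambda$ under $p\mapsto S(p)$, and let $\mathbf e_k=c_k+c_{\mathrm f}$.
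Then \eqref{eq:Sigma} holds and $\Gbf^*_\omega\eqlaw\Gbf^*_{\omega'}$, where
\begin{equation}\label{eq:reduced}
\omega'=\Omega_\Upsilon+\Omega_\Sigma+\mathbf e_0\epsilon_0+\mathbf e_1\epsilon_1.
\end{equation}
\item[(c)] Every measure of the form \eqref{eq:reduced} satisfying \eqref{eq:Upsilon} and \eqref{eq:Sigma} is a jump measure.
Two of them generate processes with the same law if and only if they have the same $\mathbf e_0$, $\mathbf e_1$ and $\Sigma$, and the same image of $\Upsilon$ under $\upsilon\mapsto P_\upsilon$.
\end{itemize}
\end{thm}

With Theorem \ref{thm:Poisson}, this shows that every continuous-time exchangeable Feller process is generated by a measure of the form \eqref{eq:reduced}.

\begin{rmk}[Comparison with the original statement]\label{rmk:original}
In \cite[Theorem 3.4]{Crane} the measure $\omega$ itself is said to have the form \eqref{eq:reduced}, with $\Sigma$ equal to a finite constant $\mathbf v$ times a probability measure.
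By the uniqueness in (a), this holds precisely when $c_{\mathrm f}=0$ and $\Lambda$ is finite and carried by product laws.
In that case $\omega'=\omega$, and (a) gives both the asserted identity and the uniqueness of its parameters.
(The probability measure is of course arbitrary if $\mathbf v=0$.)
In general two changes are unavoidable.

First, \eqref{eq:reduced} describes the law of the process and need not equal $\omega$.
Examples are $\omega=\epsilon_{\mathrm f}$, and $\omega=\sum_i\Omega_p^{(i)}$ with $p$ uniform on $\{(0,0),(1,1)\}$.
The proof in \cite{Crane} also merges maps that induce the same transitions.

Second, $\Sigma$ may be infinite.
Put a unit mass at each of the matrices with $S_{01}=S_{10}=2^{-r}$, $r\geq1$.
Then \eqref{eq:Sigma} holds.
By (c), the process generated by $\Omega_\Sigma$ has no representation with finite $\mathbf v$, even in law.
\end{rmk}

\subsubsection{Projection to graph limits}

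For $D\in\mathcal D^*$ and $\upsilon\in\mathcal V^*$, define $D\upsilon$ by $(D\upsilon)(F')=\sum_{F\in\mathcal G_{[n]}}D(F)P_\upsilon(F,F')$ for $F'\in\mathcal G_{[n]}$.

\begin{thm}[{\cite[Theorems 3.2 and 3.7]{Crane}}]\label{thm:projection}
Realize an exchangeable Feller process as $\Gbf^*_\omega$, and start it from $\gamma_D$, $D\in\mathcal D^*$.
Almost surely $|\Gamma_t|$ exists for all $t$, and these limits form a Feller process on $\mathcal D^*$.
In discrete time $|\Gamma_m|=D|W_1|\cdots|W_m|$, where the $|W_i|$ are i.i.d.\ with law $\Upsilon$.
In continuous time the path $t\mapsto|\Gamma_t|$ is c\`adl\`ag and can jump only at global updates.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Feller processes}

The first lemma corresponds to \cite[Proposition 4.3]{Crane}.

\begin{lemma}\label{lem:consistent}
An exchangeable kernel $P(G,\cdot)$ is weakly continuous in $G$ if and only if it is consistent.
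\end{lemma}

\begin{proof}
Consistency makes $G\mapsto P(G,C)$ locally constant for each cylinder set $C$, which gives continuity.
Conversely, every injection $\phi:\N\to\N$ is a pointwise limit of permutations.
So if $P$ is continuous, $\Gamma'\sim P(H,\cdot)$ implies $\Gamma'^\phi\sim P(H^\phi,\cdot)$.
Given two graphs that agree on a finite set $U$, glue them along $U$ to obtain a graph $H$ on $\N$.
They are then $H^\phi$ and $H^\psi$ for injections $\phi,\psi$ that fix $U$ pointwise, and $\Gamma'^\phi|_U=\Gamma'^\psi|_U$.
\end{proof}

We write $P^{(n)}$ for the stochastic matrix on $\mathcal G_{[n]}$ induced by a consistent kernel $P$.
For a continuous-time exchangeable Feller process, the finite matrices $P^{(n)}_t$ form a semigroup that is continuous at $0$.
Thus $P_t^{(n)}=\exp(tQ_n)$ for a rate matrix $Q_n$.
The law of the process and the sequence $(Q_n)$ determine each other.

\subsection{Averaging}

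The second lemma is standard; compare \cite{LS,DJ}.

\begin{lemma}\label{lem:average}
Let $\mu$ be a finite exchangeable measure on arrays.
\begin{itemize}
\item[(a)] The limit $|X|$ exists $\mu$-a.e., and $\mu=\int\Omega_{|X|}\,\mu(dX)$.
\item[(b)] If $\mu$ is a dissociated probability measure, then $\Omega_{|X|}=\mu$ almost surely.
In particular, $|X|=\upsilon$ almost surely under $\Omega_\upsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\mu$ has mass one.
Then $\delta_n(V,X)$ is the conditional probability of $\{X|_{[m]}=V\}$ given the events invariant under permutations of $[n]$.
It is therefore a bounded reverse martingale.
It converges almost surely, and its limit has mean $\mu(X|_{[m]}=V)$.
This proves (a).
In (b), the events $\{X^\phi=V\}$ and $\{X^\psi=V\}$ are independent when $\phi$ and $\psi$ have disjoint ranges.
So $\delta_n(V,X)$ has variance at most $m^2/n$, and its limit is constant.
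\end{proof}

\section{Discrete-time chains and the rewiring measure}\label{sec:discrete}

Let $P$ be exchangeable and consistent.
As in \cite{Crane}, we draw $\Gamma$ from the Erd\H{o}s--R\'enyi law $\varepsilon_{1/2}$, whose entries are independent fair bits, and then draw $\Gamma'\sim P(\Gamma,\cdot)$.
The array $X^e=(\Gamma^e,\Gamma'^e)$ is exchangeable.
Define
\begin{equation}\label{eq:S}
\mathcal F_e=\sigma(X^f:f\neq e),\qquad S^e_{kl}=2\,\Prob\{X^e=(k,l)\mid\mathcal F_e\}.
\end{equation}
This definition commutes with relabeling, so the random family $(S^e)$ of matrices is exchangeable too.

\subsection{One edge given all the others}

\begin{lemma}\label{lem:fair}
The bit $\Gamma^e$ is independent of $\mathcal F_e$.
Hence $S^e$ is almost surely a stochastic matrix.
\end{lemma}

\begin{proof}
Take $e=12$ and put $\xi_j=2\Gamma^{1j}-1$.
It suffices to show $\E[\mathbf 1_C\,\xi_2]=0$ for each event $C$ that prescribes all entries of $X|_{[m]}$ except $X^{12}$, since finite disjoint unions of these events form an algebra generating $\mathcal F_{12}$.

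Let $M=\{3,\ldots,m\}$.
Then $\mathbf 1_C=\alpha\beta_2$, where $\alpha$ and $\beta_2$ are indicators depending on $X|_{M\cup\{1\}}$ and $X|_{M\cup\{2\}}$ respectively.
For $j>m$, define $\beta_j$ like $\beta_2$, with $j$ in place of $2$.
Exchanging $2$ and $j$ gives $\E[\alpha\beta_j\xi_j]=\E[\mathbf 1_C\,\xi_2]$.

For distinct $j,j'>m$, consistency makes $\E[\beta_j\beta_{j'}\mid\Gamma]$ a function of $\Gamma|_{M\cup\{j,j'\}}$.
It is therefore independent of the fair sign $\xi_j\xi_{j'}$.
So the variables $\beta_j\xi_j$, $j>m$, are orthogonal, and for every $N$,
\[
\bigl|\E[\mathbf 1_C\,\xi_2]\bigr|
=\Bigl|\E\Bigl[\alpha\cdot\frac1N\sum_{j=m+1}^{m+N}\beta_j\xi_j\Bigr]\Bigr|\leq N^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shift}
For any two pairs $e$ and $f$, the matrix $S^e$ is $\mathcal F_f$-measurable, up to null sets.
\end{lemma}

\begin{proof}
We may assume $f\neq e$.
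Choose an injection $\phi:\N\to\N$ that fixes both points of $e$ and whose range omits a point of $f$.
Then
\[\mathcal F'=\sigma(X^{\phi(g)}:g\neq e)\subseteq\mathcal F_e\cap\mathcal F_f.\]
The array $X^\phi$ has the same law as $X$ and the same entry at $e$.
So $\Prob\{X^e=(k,l)\mid\mathcal F'\}$ and $\Prob\{X^e=(k,l)\mid\mathcal F_e\}$ have the same $L^2$ norm.
The former is an orthogonal projection of the latter, so they are equal.
\end{proof}

\begin{rmk}
The last argument is the classical contraction argument of exchangeability theory; see \cite{Aldous} and \cite[Lemma 1.3]{Kallenberg}.
Lemma \ref{lem:fair} expresses the quasirandomness of $\varepsilon_{1/2}$.
Related independence properties of couplings are studied in \cite{CR}.
\end{rmk}

\subsection{The rewiring measure}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
The one-step kernel $P$ is consistent by Lemma \ref{lem:consistent}.
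For $F,F'\in\mathcal G_{[n]}$,
\begin{equation}\label{eq:product}
P^{(n)}(F,F')=\E\prod_{e\subseteq[n]}\bigl(2\cdot\mathbf 1\{X^e=(F^e,F'^e)\}\bigr)
=\E\prod_{e\subseteq[n]}S^e_{F^eF'^e}.
\end{equation}
The first equality holds because $\Gamma|_{[n]}$ is uniform.
For the second, replace the factors one at a time by their conditional expectations \eqref{eq:S}.
When the factor at $e$ is replaced, each other factor is $\mathcal F_e$-measurable: by definition if it is still an indicator, and by Lemma \ref{lem:shift} if it has been replaced.

Given $(S^e)$, draw all the bits $W^e_k$ independently, with $W^e_k=l$ with probability $S^e_{kl}$.
Lemma \ref{lem:fair} allows this.
The law $\omega$ of $W$ is exchangeable, and \eqref{eq:product} says that $W(G)\sim P(G,\cdot)$ for every $G$.
Finally, Lemma \ref{lem:average}(a) gives $\omega=\Omega_\Upsilon$, with $\Upsilon$ the law of $|W|$.
\end{proof}

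\section{Continuous-time processes and the L\'evy--It\^o measure}\label{sec:continuous}

\subsection{Existence of a jump measure}

\begin{proof}[Proof of Theorem \ref{thm:Poisson}]
For each $t>0$, Theorem \ref{thm:discrete} gives an exchangeable law $\omega_t$ under which $W(G)\sim P_t(G,\cdot)$ for all $G$.
We need no relation between these laws for different $t$.
Identifying $\mathcal G_{[2]}$ with $\{0,1\}$, we have
\[
\omega_t(W^{12}\neq\iota)\leq\omega_t(W^{12}_0=1)+\omega_t(W^{12}_1=0)
=P^{(2)}_t(0,1)+P^{(2)}_t(1,0)\leq ct
\]
for a constant $c$.
Hence $t^{-1}\omega_t(W|_{[n]}=V)\leq c\binom n2$ whenever $V\neq\Id|_{[n]}$.
Choose a sequence $t\downarrow0$ along which all these countably many quantities converge.
The limits are invariant under permutations of $[n]$, and are additive over the extensions of $V$ to $[n+1]$.

The set $\mathcal W_\N\setminus\{\Id\}$ is a countable disjoint union of cylinders $\{W|_{[n]}=V\}$.
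Applying Kolmogorov's extension theorem on each, we obtain a measure $\omega$ with these limits as its cylinder values and with no mass at $\Id$.
It is a jump measure.
For $F\neq F'$,
\[\omega\bigl(W|_{[n]}(F)=F'\bigr)=\lim_{t\downarrow0}t^{-1}P^{(n)}_t(F,F').\]
By \eqref{eq:rates}, $\Gbf^*_\omega$ has the same rates as $\Gbf$.
\end{proof}

\subsection{Key lemmas}

\begin{lemma}\label{lem:infinite}
Let $d\in\{1,2\}$, and let $\mu$ be an exchangeable measure on $\{0,1\}^2$-valued arrays with $\lambda:=\mu(e\text{ is active})<\infty$.
\begin{itemize}
\item[(a)] If $\mu$ is finite, then $\mu$-almost every $X$ with $\rho(X)=0$ has no active entry.
\item[(b)] If $\rho>0$ $\mu$-a.e., then $\mu=\Omega_\Upsilon$ for exactly one measure $\Upsilon$.
It satisfies $\Upsilon(\rho=0)=0$ and $\int\rho\,d\Upsilon=\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem:average}(a) to the restriction of $\mu$ to $\{\rho=0\}$.
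It gives $\mu(\rho=0,\ e\text{ is active})=\int_{\{\rho=0\}}\rho\,d\mu=0$.

(b) Since $\int\rho_n\,d\mu=\lambda$, Fatou's lemma gives $\int\rho\,d\mu\leq\lambda$.
So the restriction of $\mu$ to each set $\{1/(r+1)<\rho\leq1/r\}$, $r\geq1$, is finite and exchangeable.
Apply Lemma \ref{lem:average}(a) to these restrictions and add.
This gives $\mu=\Omega_\Upsilon$, with $\Upsilon$ the image of $\mu$ under $X\mapsto|X|$, and the two stated properties follow.
By Lemma \ref{lem:average}(b), any $\Upsilon$ with $\mu=\Omega_\Upsilon$ must be this image.
\end{proof}

Let $R_i(W)=(W^{ij})_{j\neq i}$ be the $i$th row of $W$, an array with $d=1$.
Consider the following pairwise disjoint sets of rewiring maps:
\begin{align*}
B_\emptyset&=\{W:\ \rho(W)>0\},\\
B_i&=\{W:\ \text{every active pair contains }i,\text{ and }\rho(R_i(W))>0\},\\
B_{ij}&=\{W:\ ij\text{ is the only active pair}\}.
\end{align*}
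The next proof restricts $\omega$ to an event of finite mass and then deletes the vertices involved.
This device comes from the theory of fragmentations \cite{Bertoin} and is also used in \cite{Crane}.

\begin{lemma}\label{lem:three}
Every jump measure $\omega$ is carried by the union of the sets $B_\emptyset$, $B_i$ and $B_{ij}$.
\end{lemma}

\begin{proof}
Fix $i\neq j$.
The restriction of $\omega$ to $\{ij\text{ is active}\}$ is finite and invariant under permutations fixing $i$ and $j$.
Its images under $W\mapsto W|_{\N\setminus\{i,j\}}$ and $W\mapsto(W^{ik})_{k\neq i,j}$ are therefore finite and exchangeable.
Apply Lemma \ref{lem:infinite}(a) to both images, for all $i$ and $j$.
We find that $\omega$-almost every $W$ has these two properties:
\begin{enumerate}
\item if two active pairs are disjoint, then $\rho(W)>0$;
\item if two active pairs share a vertex $i$, then $\rho(R_i(W))>0$.
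\end{enumerate}
Take such a $W\neq\Id$ that lies neither in $B_\emptyset$ nor in any $B_{ij}$.
It has two active pairs, and by (1) they share a vertex $i$.
By (2), $\rho(R_i(W))>0$, so infinitely many active pairs contain $i$.
A pair that avoids $i$ meets at most two of them, so by (1) it is not active.
Thus $W\in B_i$.
\end{proof}

\subsection{L\'evy--It\^o representation}

\begin{proof}[Proof of Theorem \ref{thm:LI}]
(a) Split $\omega$ according to Lemma \ref{lem:three}.
\begin{itemize}
\item On $B_\emptyset$, Lemma \ref{lem:infinite}(b) with $d=2$ gives $\Omega_\Upsilon$, with $\Upsilon$ satisfying \eqref{eq:Upsilon}.
\item A map in $B_1$ is determined by its first row.
Lemma \ref{lem:infinite}(b) with $d=1$, applied to that row, shows that $\omega$ equals $\int\Omega^{(1)}_p\,\Lambda(dp)$ on $B_1$, with $\Lambda$ satisfying \eqref{eq:Lambda}.
Exchanging $1$ and $i$ gives $\int\Omega^{(i)}_p\,\Lambda(dp)$ on $B_i$.
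\item The set $B_{ij}$ has three points.
Their masses $c_0,c_1,c_{\mathrm f}$ are finite by \eqref{eq:regular}, and do not depend on $ij$ by exchangeability.
\end{itemize}
This proves \eqref{eq:exact}.
In any representation \eqref{eq:exact} satisfying \eqref{eq:Upsilon} and \eqref{eq:Lambda}, Lemma \ref{lem:average}(b) shows that the terms are carried by $B_\emptyset$, the $B_i$ and the $B_{ij}$ respectively.
They are thus the restrictions of $\omega$ to these sets, and uniqueness follows from Lemma \ref{lem:infinite}(b).

(b) We have $1-p(\iota)\leq S(p)_{01}+S(p)_{10}\leq2(1-p(\iota))$, so \eqref{eq:Lambda} implies \eqref{eq:Sigma}.
Under $\Omega^{(i)}_p$, the graph $W(G)$ arises from $G$ by updating the pairs at $i$ independently with the transition matrix $S(p)$.
So $\Omega_p^{(i)}$ and $\Omega^{(i)}_{S(p)}$ contribute equally to the rates \eqref{eq:rates}.
So do $\epsilon_{\mathrm f}$ and $\epsilon_0+\epsilon_1$, since each contributes $1$ if $F$ and $F'$ differ in exactly one pair, and $0$ otherwise.
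Hence $\omega$ and $\omega'$ give the same rates.

(c) A measure $\omega'$ of the stated form is exchangeable and has no mass at $\Id$.
It is a jump measure because
\[\omega'(W^{12}\neq\iota)\leq\int\rho\,d\Upsilon+2\int(S_{01}+S_{10})\,d\Sigma+\mathbf e_0+\mathbf e_1<\infty.\]
The listed data clearly determine the rates \eqref{eq:rates}.
For the converse, let $J$ be the image of $\varepsilon_{1/2}\otimes\omega'$ under $(G,W)\mapsto(G,G')=(G,W(G))$, restricted to $\{G\neq G'\}$.
The law of the process determines $J$, since the cylinder given by distinct $F,F'\in\mathcal G_{[n]}$ has mass $2^{-\binom n2}Q_n(F,F')$.

Given $W$, the active pairs change status independently, each with probability at least $1/2$, and no other pair changes.
So, almost surely, the set of changed pairs has positive lower density if $W\in B_\emptyset$, is an infinite star centered at $i$ if $W\in B_i$, and has at most one element if $W\in B_{ij}$.
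Hence $J$ determines the contribution of each kind of update separately.
We read off the data from these contributions.
\begin{itemize}
\item Under $\varepsilon_{1/2}\otimes\Omega_\upsilon$ the array $(G^e,G'^e)$ is exchangeable and dissociated.
By Lemma \ref{lem:average}(b), the pattern $(F,F')$ on $[n]$ has limiting density $2^{-\binom n2}P_\upsilon(F,F')$ in it.
So $P_\upsilon$ is a measurable function of $(G,G')$, and $J$ determines the image of $\Upsilon$.
\item Under $\varepsilon_{1/2}\otimes\Omega^{(1)}_S$ the letter $(k,l)$ has frequency $S_{kl}/2$ in the first row of this array.
So $J$ determines $\Sigma$.
\item The event that only the pair $12$ changes, with new status $k$, has $J$-measure $\mathbf e_k/2$.\qedhere
\end{itemize}
\end{proof}

\subsection{The projection to graph limits}\label{sec:projection}

\begin{proof}[Proof of Theorem \ref{thm:projection}]
\emph{One step.}
If a random graph $\Gamma$ and a random rewiring map $W$ are independent and exchangeable, then
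\begin{equation}\label{eq:action}
|W(\Gamma)|=|\Gamma|\,|W|\quad\text{a.s.}
\end{equation}
Indeed, by Lemma \ref{lem:average}(a) we may assume $\Gamma\sim\gamma_D$ and $W\sim\Omega_\upsilon$.
Then $W(\Gamma)$ is exchangeable and dissociated with marginals $D\upsilon$, and Lemma \ref{lem:average}(b) identifies all three limits.
Since $D\mapsto D\upsilon$ is continuous, \eqref{eq:action} and bounded convergence prove the discrete-time assertions.

\emph{Paths.}
In continuous time, put $\kappa=\omega(W\notin B_\emptyset,\ W^{12}\neq\iota)$.
Summing over the atoms of the Poisson process, define
\[K_n(t)=\sum_{s\leq t}\rho_n(W_s),\qquad K(t)=\kappa t+\sum_{s\leq t}\rho(W_s).\]
The function $K$ is finite by \eqref{eq:Upsilon}, is c\`adl\`ag, and jumps only at global updates.

For fixed $t$, $K_n(t)$ is the average over the pairs in $[n]$ of an exchangeable family of Poisson counts.
It is thus a reverse martingale and converges almost surely.
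We claim that its limit is $K(t)$.
On $B_\emptyset$ we have $\rho_n\to\rho$ $\omega$-a.e., and all these functions have the same finite integral.
By Scheff\'e's lemma they converge in $L^1(\omega)$ there, so the global part of $K_n(t)$ tends to $\sum_{s\leq t}\rho(W_s)$ in $L^1$.
The other atoms have $\rho_n\leq2/n$ by Lemma \ref{lem:three}, so their sum has mean $\kappa t$ and variance at most $2\kappa t/n$.
This proves the claim.

Almost surely, then, $K_n(q)\to K(q)$ and $|\Gamma_q|$ exists for every rational $q\geq0$, and $\rho_n(W_s)\to\rho(W_s)$ for every atom.
Work on this event, and put $W_t=\Id$ when $t$ is not an atom time.
For rationals $q<t<r$ we have $K_n(q)+\rho_n(W_t)\leq K_n(t)\leq K_n(r)$.
Letting $n\to\infty$ and then $q\uparrow t$, $r\downarrow t$ shows that $K_n(t)\to K(t)$ for every $t$.

For $F\in\mathcal G_{[m]}$ and $s<t$, a union bound over the pairs in $[m]$ gives
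\[|\delta_n(F,\Gamma_t)-\delta_n(F,\Gamma_s)|\leq\binom m2\bigl(K_n(t)-K_n(s)\bigr).\]
If $t$ is rational, it follows that the upper and lower limits of $\delta_n(F,\Gamma_s)$ differ by at most $2\binom m2(K(t)-K(s))$.
Letting $t\downarrow s$ shows that $|\Gamma_s|$ exists for every $s$.
Now let $n\to\infty$ in the display, for arbitrary $s<t$.
The increments of each coordinate of $|\Gamma_t|$ are bounded by a constant times those of $K$.
So the path is c\`adl\`ag and is continuous wherever $K$ is.

\emph{Feller property.}
Let $W_{s,t}$ be the composition of the maps applied during $(s,t]$; at each pair this is a finite composition.
It is an exchangeable rewiring map, independent of the past at time $s$, and its law depends only on $t-s$.
By \eqref{eq:action}, $|\Gamma_t|=|\Gamma_s|\,|W_{s,t}|$ almost surely.
So the limits form a Markov process with semigroup $\mathbf P_tg(D)=\E\,g(D|W_{0,t}|)$.
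For continuous $g$, this is continuous in $D$ by bounded convergence.
It tends to $g(D)$ as $t\downarrow0$ because the paths are right-continuous.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The two halves of the argument are independent.
Theorem \ref{thm:LI} rests only on Lemmas \ref{lem:average}, \ref{lem:infinite} and \ref{lem:three}.
Formula \eqref{eq:product} and a compactness argument then show that it applies to every exchangeable Feller process.

The uniqueness statements cannot be strengthened.
The measure $\omega$ determines $\Upsilon$, but the law of the process determines only its image under $\upsilon\mapsto P_\upsilon$.
For example, take the entries of $W$ i.i.d.\ and uniform either on $\{(0,0),(1,1)\}$ or on $\{0,1\}^2$.
The two limits differ, yet in both cases $W(G)\sim\varepsilon_{1/2}$ for every $G$.
That the process does not determine $\omega$ is also noted in \cite[Section 1.1]{CraneLevy}.

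\end{document}
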